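\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\bf Nonlinear Stability of Large-Amplitude Kinetic Sheaths for the
Vlasov--Poisson System on the Half Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary sheath that collisionless ions and Boltzmann electrons
form at an absorbing planar wall. For the Vlasov--Poisson system on the half
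line, its nonlinear stability has been known for small wall potentials, under
conditions on the incoming ions that are stronger than the kinetic Bohm
criterion. We prove exponential stability in two situations where the wall
potential need not be small. First, every single-humped distribution of incoming
ions that satisfies the strict kinetic Bohm criterion gives a stable sheath in an
explicit range of wall potentials. Second, if such a distribution has a
supersonic drift and a low temperature, then the sheath is stable for every wall
potential, and the bound on the temperature does not depend on the potential.
The proof combines the anti-derivative method with weight functions adapted to
the sheath, as Yang, Zhao and Zhao did for non-monotonic stationary waves of the
Burgers equation, and with an inequality for indefinite Hermitian forms.
\end{abstract}

\section{Introduction}

We consider a plasma that fills the half line $x<b$ and touches a negatively
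charged, completely absorbing wall at $x=b$. In dimensionless variables it is
governed by the Vlasov--Poisson system
\begin{equation}\label{VP}
\begin{aligned}
&f_t+vf_x+\phi_xf_v=0,\qquad \phi_{xx}=\int_{\mathbb R}f\,dv-e^{-\phi},
 &&t>0,\ x<b,\ v\in\mathbb R,\\
&\phi(t,b)=\phi_b>0,\qquad f(t,b,v)=0\ \text{ for }v<0,\\
&\lim_{x\to-\infty}(f,\phi)=(f_\infty(v),0),\qquad f(0,x,v)=f_0(x,v).
\end{aligned}
\end{equation}
Here $f$ is the ion distribution, $-\phi$ is the electric potential and
$e^{-\phi}$ is the electron density. Throughout the paper we assume that
$0\le f_\infty\in C^2(\mathbb R)$ has integral one, that
$f_\infty,f_\infty',f_\infty''$ decay faster than any power, and that
\begin{equation}\label{hump}
f_\infty(u)=0\ \text{ for }u\le u_*,\qquad (u-u_0)f_\infty'(u)\le0\ \text{ for all }u,
\end{equation}
for some $u_0>u_*>0$. Thus the ions move toward the wall and their distribution
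has a single hump. A drifting Maxwellian multiplied by a smooth log-concave
cut-off is an example.

A \emph{sheath} is a stationary solution of \eqref{VP} with monotone potential.
Bohm \cite{Bohm} found that cold ions must enter a sheath at least at the ion
sound speed. The kinetic form of his criterion \cite{BT,Riemann} is $B\le1$,
where $B=\int u^{-2}f_\infty(u)\,du$. We work under the strict criterion
\begin{equation}\label{Bohm}
B<1,\qquad\text{and set}\quad \mu_0=\sqrt{1-B}.
\end{equation}
The earlier results closest to ours are the following.
\begin{itemize}
\item For fluid ions, that is, for the Euler--Poisson system, sheaths with small
$\phi_b$ were shown to be stable by Suzuki \cite{Suzuki} and by Nishibata, Ohnawa
and Suzuki \cite{NOS}. See \cite{DYZ,ST1} for the non-isentropic system and for
curved walls.
\item For \eqref{VP}, Suzuki and Takayama \cite{ST2} solved the stationary problem
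and proved that the kinetic Bohm criterion is necessary.
\item Suzuki, Takayama and Zhang \cite{STZ} proved nonlinear stability for
\eqref{VP} in exponentially weighted spaces. Their energy method requires
$\phi_b$ to be small, and it imposes conditions on $f_\infty$ beyond
\eqref{Bohm}.
\item Badsi \cite{Badsi} proved stability on a bounded interval under a smallness
condition on the injected ions.
\end{itemize}
To our knowledge, two questions about \eqref{VP} have remained open.
\begin{itemize}
\item[(a)] Is the criterion \eqref{Bohm} itself enough for stability, at least for
weak sheaths?
\item[(b)] Are kinetic sheaths of large amplitude stable?
\end{itemize}
The second question matters because real sheaths are not weak. At an insulated
wall $\phi_b$ is roughly between $2$ and $5$, and at a biased wall it can be
several hundred.

We answer (a) affirmatively for all distributions \eqref{hump}, with an explicit
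range of $\phi_b$. We answer (b) affirmatively, for all $\phi_b>0$ at once, when
the ions are much colder than the electrons. Table \ref{tab} shows what is proved
and what is left.

\begin{table}[ht]
\centering
\caption{Stability of sheaths of \eqref{VP} under \eqref{Bohm}}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Incoming ions & Wall potential & Result\\
\hline
Conditions beyond \eqref{Bohm} & small & \cite{STZ}\\
\hline
Any distribution \eqref{hump} & explicit range \eqref{range} & Theorem \ref{thm2}\\
\hline
\eqref{hump}, low temperature & all $\phi_b>0$ & Theorem \ref{thm3}\\
\hline
Any distribution \eqref{hump} & all $\phi_b>0$ & open\\
\hline
\end{tabular}
\end{table}

Let us explain the method. Write $\Phi$, $N$ and $a=e^{-\Phi}$ for the potential,
the ion density and the electron density of the sheath. At frequency zero the
linearized Poisson equation is
\[
p''=\frac{(N-a)'}{\Phi'}\,p .
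\]
In a weak sheath the space charge $N-a$ increases, so the coefficient has a good
sign. In a strong sheath the space charge is not monotonic, and the sign is wrong
on a region whose length tends to infinity with $\phi_b$.

Yang, Zhao and Zhao \cite{YZZ} met a similar obstruction for the exterior problem
of the Burgers equation. They removed it by passing to the anti-derivative of the
perturbation and by taking the weight in the energy estimate from a linear
differential equation attached to the stationary wave. We follow this idea. We
use the anti-derivatives of the electron density and of the density of each ion
beam. For Theorem \ref{thm2} we take a weight in the velocity variable. For
Theorem \ref{thm3} we take space weights built from the positive solution $\Phi'$
of the equation above. The resulting identities contain one term of unknown sign,
which we control by the algebraic inequality \eqref{cartan}. This excludes
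eigenvalues on the imaginary axis. Unstable eigenvalues are then excluded by
moving the wall to $-\infty$.

Several other ingredients are classical. Inequality \eqref{cartan} is a form of
the bound on Cartan's angular invariant \cite{Goldman}. Formula \eqref{Kh} is
Khinchine's representation of unimodal laws \cite{Feller}, and Lemma
\ref{response} adapts the Newcomb--Gardner energy for single-humped plasmas
\cite{Gardner}. For exponential weights and Evans functions in convective problems
see \cite{PW}.

Section 2 describes the sheath, introduces the anti-derivatives and the weight
inequality, and states the theorems. Section 3 contains the proofs.

\medskip
\noindent\textbf{Notations:} A prime on a function of $x$ denotes $d/dx$. On a half
line $(-\infty,b')$, $L^2_\beta$ is the space with norm
$\|p\|_\beta=\|e^{-\beta x}p\|_{L^2}$, $H^k_\beta$ is the corresponding Sobolev
space, and $H^1_{\beta,0}=\{p\in H^1_\beta:p(b')=0\}$. We write
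$\partial^{-1}r=\int_{-\infty}^xr\,dy$. The letters $c,C$ denote positive
constants, and $X\simeq Y$ means $cY\le X\le CY$.

\section{Preliminaries and main results}

Put $d\sigma=f_\infty(u)\,du$ and $d\pi=-(u-u_0)f_\infty'(u)\,du$. By \eqref{hump}
and an integration by parts, $\pi$ is a probability measure and
\begin{equation}\label{Kh}
\int\frac{d\psi}{du}\,d\sigma=\int\frac{\psi(u)-\psi(u_0)}{u-u_0}\,d\pi
\end{equation}
for smooth $\psi$ of polynomial growth. In all lemmas we also allow a cold beam
$\sigma=\pi=\delta_M$ with $u_0=M>1$. The quotient in \eqref{Kh} is then read as a
derivative.

An ion that arrives with speed $u$ has speed $v$ at the point $x$ of the sheath,
where
\[
v=v(x,u)=\sqrt{u^2+2\Phi(x)} .
\]
The stationary distribution equals $f_\infty(u)$ at $(x,v(x,u))$ and vanishes for
$v\le\sqrt{2\Phi}$. We set
\[
v_0=v(x,u_0),\quad a=e^{-\Phi},\quad F=\Phi',\quad N=\int\frac uv\,d\sigma,\quad
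h_u=\frac u{v^3},\quad h=\int h_u\,d\sigma .
\]
The stationary problem is $\Phi''=N-a$. Its solvability is studied in general in
\cite{ST2}. We need the following facts.

\begin{lemma}\label{profile}
Assume \eqref{Bohm}. There is a unique increasing solution $\Phi$ on $\mathbb R$
with $\Phi(-\infty)=0$ and $\Phi(0)=1$. It satisfies
\begin{equation}\label{F}
F>0,\qquad F'>0,\qquad F''=(a-h)F,
\end{equation}
and $\Phi\simeq F\simeq F'\simeq e^{\mu_0x}$ for $x\le0$. For $x\ge0$,
\begin{equation}\label{CL}
\begin{gathered}
F\simeq(1+x)^{1/3},\qquad v_0\simeq(1+x)^{2/3},\qquad F'\le C(1+x)^{-2/3},\\
h\le C(1+x)^{-2},\qquad a\le Ce^{-cx}.
\end{gathered}
\end{equation}
The constants in \eqref{CL} depend only on upper bounds for $u_0$ and
$\int u\,d\sigma$.
\end{lemma}

\begin{proof}
Regard $N$ and $a$ as functions of $\Phi>0$. Jensen's inequality in the variable
$u^{-2}$ gives $N\ge(1+2B\Phi)^{-1/2}>(1+2\Phi)^{-1/2}>a$. Hence $\Phi$ is
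determined by $F^2=2\int_0^\Phi(N-a)\,d\Phi$, and \eqref{F} follows from
$N'=-hF$ and $a'=-aF$. Near $\Phi=0$ we have $N-a=\mu_0^2\Phi+O(\Phi^2)$, which
gives the behavior for $x\le0$. For $\Phi\ge1$ we have $N-a\simeq\Phi^{-1/2}$ and
$F\simeq\Phi^{1/4}$, so that $\Phi\simeq(1+x)^{4/3}$. This gives \eqref{CL}.
\end{proof}

After a translation we may assume that $\Phi(b)=\phi_b$. All sheaths with the same
$f_\infty$ are then restrictions of one profile.

We use $(x,u)$ as coordinates and write $f=f_\infty(u)+g(t,x,u)$ and
$\phi=\Phi-p$. For perturbations supported in $u>0$, problem \eqref{VP} becomes
\begin{equation}\label{pert}
\begin{aligned}
&g_t+vg_x=\frac vu\,p_x\,(f_\infty'+g_u),\qquad g(0)=g_0,\\
&-p_{xx}+a(e^p-1)=n:=\int\frac uv\,g\,du,\qquad p(t,b)=0 .
\end{aligned}
\end{equation}

Next we introduce the anti-derivatives. For $\re\lambda\ge0$ let
\[
\T_ur(x)=\int_{-\infty}^x\exp\Big(-\lambda\int_y^x\frac{ds}{v(s,u)}\Big)r(y)\,dy .
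\]
This is the inverse of $\partial_x+\lambda/v$, and its norm on $L^2_\beta$ is at
most $1/\beta$ for every $\beta>0$. By the resolvent identity,
$\partial_u\T_u=\lambda\T_uh_u\T_u$. A solution of the linearization of
\eqref{pert} proportional to $e^{\lambda t}$ has $g=f_\infty'z_u/u$ with
$z_u=\T_up'$. (On $h$, $\T$, $z$, $m$ and $k$ the subscript $u$ is a label, not a
derivative.) Set
\[
m_u=\T_u(h_uz_u),\qquad m=\int m_u\,d\sigma,\qquad q=\partial^{-1}(ap).
\]
Since $\partial_uz_u=\lambda m_u$,
\begin{equation}\label{nm}
n=\int\frac{f_\infty'z_u}{v}\,du=\int\Big(h_uz_u-\frac\lambda v\,m_u\Big)d\sigma=m' .
\end{equation}
So $m$ and $q$ are the anti-derivatives of the perturbed ion and electron
densities. Integrating the linearized Poisson equation once, we obtain
\begin{equation}\label{sys}
p'=q-m,\qquad q'=ap,\qquad z_u'+\frac\lambda v\,z_u=p',\qquad
m_u'+\frac\lambda v\,m_u=h_uz_u .
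\end{equation}
Equivalently, $\M(\lambda)p=0$, where
\begin{equation}\label{M}
\M(\lambda)p=(1+\K)p'-\partial^{-1}(ap),\qquad \K=\int\T_uh_u\T_u\,d\sigma .
\end{equation}
By the \emph{limit system} we mean \eqref{sys} with $\Phi\equiv0$, that is, with
$a=1$, $v=u$ and $h_u=u^{-2}$.

For a weight function $\chi(u)$ with $cu^{-2}\le\chi\le C$, define
\begin{equation}\label{AZI}
A=|p|^2-\int\chi|z_u|^2d\sigma,\qquad Z=|q|^2-\int\frac{|m_u|^2}\chi\,d\sigma,\qquad
I=p\bar q-\int z_u\bar m_u\,d\sigma .
\end{equation}

\begin{lemma}\label{cone}
Let $\lambda\in i\mathbb R$. Consider a solution of \eqref{sys}, or of the limit
system, that tends to zero as $x\to-\infty$.
\begin{itemize}
\item[(i)] $I$ is real. At every point where $A\ge0$ and $I>0$,
\begin{equation}\label{cartan}
IA'\ge\Big(1-\int\chi\,d\sigma\Big)I^2+Z\,\Big|p-\int\chi z_u\,d\sigma\Big|^2 .
\end{equation}
\item[(ii)] Suppose in addition that, for some $\vartheta<1$,
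\begin{equation}\label{adm}
\int\chi\,d\sigma<1,\qquad h_u\le\vartheta a\chi(u)\quad\text{for all }u\ge u_* .
\end{equation}
Then $I'\ge(1-\vartheta)a|p|^2$ wherever $A\ge0$. Moreover $A'$, $Z'$ and $I'$ are
all positive wherever $A\ge0$, $Z\ge0$ and $I>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\lambda$ is imaginary, \eqref{sys} gives
\begin{equation}\label{Ip}
I'=|p'|^2+a|p|^2-\int h_u|z_u|^2d\sigma ,
\end{equation}
so $I$ is real. On $\mathbb C\times L^2(\chi\,d\sigma)$ consider the Hermitian form
\[
[(\alpha,y),(\tilde\alpha,\tilde y)]
=\alpha\overline{\tilde\alpha}-\int y\,\overline{\tilde y}\,\chi\,d\sigma
\]
and the vectors $\mathbf a=(p,z_u)$, $\mathbf b=(q,m_u/\chi)$, $\mathbf n=(1,1)$.
Then
\[
[\mathbf a,\mathbf a]=A,\quad[\mathbf b,\mathbf b]=Z,\quad[\mathbf a,\mathbf b]=I,\quad
[\mathbf b,\mathbf n]=p',\quad
A'=2\re\big([\mathbf n,\mathbf a][\mathbf b,\mathbf n]\big).
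\]
The conditions $A\ge0$ and $I>0$ force $p\ne0$. By the Cauchy--Schwarz inequality,
$[\mathbf c,\mathbf a]=0$ then implies $[\mathbf c,\mathbf c]\le0$. As $I$ is real,
we may take $\mathbf c=I\mathbf n-[\mathbf n,\mathbf a]\mathbf b$. This gives
\[
I^2[\mathbf n,\mathbf n]-IA'+Z\,|[\mathbf n,\mathbf a]|^2\le0,
\]
which is \eqref{cartan}.

(ii) The bound for $I'$ follows from \eqref{Ip}, and $A'>0$ follows from
\eqref{cartan}. Put $P=\re(p\bar q)$. By Minkowski's inequality and $A,Z\ge0$,
\[
\Big(\int|\re z_u\bar m_u|\,d\sigma\Big)^2+\Big(\int|\im z_u\bar m_u|\,d\sigma\Big)^2
\le|p|^2|q|^2=P^2+\Big(\int\im z_u\bar m_u\,d\sigma\Big)^2 ,
\]
where the equality uses $\im I=0$. Thus $\int|\re z_u\bar m_u|\,d\sigma\le|P|$, and
then $I>0$ implies $P>0$. Therefore
\[
Z'=2aP-2\int\frac{h_u}\chi\re(z_u\bar m_u)\,d\sigma\ge2(1-\vartheta)aP>0 .\qedhere
\]
\end{proof}

To state the results, we define for functions of $(x,u)$
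\[
\|g\|_X=\|ue^{-\beta x}g\|_{L^2},\quad |g|_\beta=\|u^2e^{-\beta x}g\|_{L^\infty},\quad
\tn g=\|g\|_X+|g|_\beta+|g_x|_\beta+|g_u|_\beta .
\]
We call the sheath \emph{exponentially stable} if the following holds for every
$u_1\in(0,u_*)$ and every $\beta$ with
\begin{equation}\label{beta}
0<\beta<\min\{\mu_0,e^{-\phi_b/2}\}.
\end{equation}
There are $\epsilon_0,\gamma,C>0$ such that, if $g_0\in C^1$ vanishes for
$u\le u_1$ and $\tn{g_0}\le\epsilon_0$, then \eqref{pert} has a unique global
classical solution, and
\begin{equation}\label{decay}
\tn{g(t)}+\|p(t)\|_{H^2_\beta}\le Ce^{-\gamma t}\tn{g_0},\qquad t\ge0 .
\end{equation}

The first theorem reduces stability to the absence of neutral modes.

\begin{theorem}\label{thm1}
Assume \eqref{hump} and \eqref{Bohm}. Suppose that for all $b'\le b$,
$\omega\in\mathbb R$ and $0<\beta<\mu_0$, the equation $\M(i\omega)p=0$ has only
the trivial solution in $H^1_{\beta,0}(-\infty,b')$. Then the sheath is
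exponentially stable.
\end{theorem}

The second theorem covers every single-humped distribution.

\begin{theorem}\label{thm2}
Assume \eqref{hump} and
\begin{equation}\label{range}
\int\max\Big\{\frac1{u^2},\ \frac{u\,e^{\phi_b}}{(u^2+2\phi_b)^{3/2}}\Big\}
f_\infty(u)\,du<1 .
\end{equation}
Then the sheath is exponentially stable. In particular, this is the case whenever
$B<1$ and $0<\phi_b<\log(1/B)$.
\end{theorem}

The third theorem covers every wall potential.

\begin{theorem}\label{thm3}
For $M>1$ and $0<u_*<M$ there exists $\epsilon=\epsilon(M,u_*)>0$ with the
following property. If $f_\infty$ satisfies \eqref{hump} and
\begin{equation}\label{cold}
\int(u-M)^2u^3f_\infty(u)\,du\le\epsilon,
\end{equation}
then the sheath is exponentially stable for every $\phi_b>0$.
\end{theorem}

\begin{remark}
No sheath exists when $B>1$ \cite{ST2}. So for weak sheaths Theorem \ref{thm2} is
sharp, apart from the marginal case $B=1$, which we do not treat. Also,
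$u(u^2+2\phi_b)^{-3/2}\le(3\sqrt3\,\phi_b)^{-1}$, and the left side of
\eqref{range} is nondecreasing in $\phi_b$ (see Section 3.2). Hence \eqref{range}
holds for all $\phi_b\le2.6$ whenever $u_*\ge1$.
\end{remark}

\begin{remark}
Condition \eqref{cold} holds for cut-off Maxwellians with drift $M$ and small
temperature. The number $\epsilon$ is independent of $\phi_b$, but $\epsilon_0$,
$\gamma$ and $C$ in \eqref{decay} may depend on $\phi_b$ and $f_\infty$. The
support condition on $g_0$ excludes ions that escape to $x=-\infty$ and make the
weighted norm grow; compare the instability result in \cite{STZ}.
\end{remark}

\section{Proof of our main results}

Each theorem is proved in its own subsection. The lemmas of the first subsection
are used in all three.

\subsection{Proof of Theorem \ref{thm1}}

The limit system has a solution with $p=e^{sx}$, $\re s>0$, that decays at
$-\infty$ if and only if
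\[
D(s,\lambda):=1-s^2-\int\frac{s^2}{(\lambda+us)^2}\,d\sigma=0 .
\]
We call this solution a \emph{mode}. It satisfies
\begin{equation}\label{mode}
1-s^2=\frac mq=\int u^{-2}\Big(\frac{z_u}p\Big)^2d\sigma .
\end{equation}

\begin{lemma}\label{far}
For $\re\lambda\ge0$, the function $D(\cdot,\lambda)$ has exactly one zero
$\mu(\lambda)$ in $\re s>0$, and this zero is simple. It is continuous in
$\lambda$, holomorphic for $\re\lambda>0$, and
\begin{equation}\label{mu}
|1-\mu^2|\le B,\qquad\text{hence}\quad\re\mu\ge\mu_0 .
\end{equation}
If $\lambda\in i\mathbb R$ and $\chi$ satisfies \eqref{adm} for the limit system,
then $A,Z,I>0$ for the mode.
\end{lemma}

\begin{proof}
By \eqref{Kh},
\[
\int\frac{d\sigma}{(\lambda+us)^2}=\frac1{\lambda+u_0s}\int\frac{d\pi}{\lambda+us}.
\]
Let $\re\lambda>0$, and let $D_\tau$ be $D$ with the integral multiplied by
$\tau\in[0,1]$. For $s=i\xi$, the number
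\[
(\lambda+u_0s)D_\tau=(1+\xi^2)(\lambda+u_0s)+\tau\xi^2\int\frac{d\pi}{\lambda+us}
\]
has positive real part. Also $D_\tau/s^2\to-1$ as $|s|\to\infty$ in $\re s\ge0$. So
$D$, like $D_0=1-s^2$, has exactly one zero in $\re s>0$. By Hurwitz's theorem
there is at most one, counting multiplicity, when $\lambda\in i\mathbb R$.

Now fix $\chi$ as in the statement. Let $\Omega$ be the set of
$\omega\in\mathbb R$ for which $\lambda=i\omega$ admits a mode with $A,Z\ge0$. For
such a mode, \eqref{mode} and \eqref{adm} give $|1-s^2|\le\vartheta$. So $s$ lies
in a compact subset of $\re s>0$, and $\Omega$ is closed.

For a mode we have $(A,Z,I)'=2\re s\,(A,Z,I)$. If $A,Z\ge0$, Lemma \ref{cone}(ii)
therefore gives first $I>0$ and then $A,Z>0$. Since zeros of $D$ persist under
small changes of $\omega$, the set $\Omega$ is open. Finally $0\in\Omega$: for
$\lambda=0$ and $s=\mu_0$ we have $z_u=p$ and $m_u=u^{-2}q$, so $A>0$ and
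$Z\ge(1-\vartheta B)|q|^2$. Hence $\Omega=\mathbb R$.

Taking $\chi=u^{-2}/\vartheta$ and letting $\vartheta\downarrow B$, we get
\eqref{mu} on $i\mathbb R$. By Rouch\'e's theorem, $\mu$ is continuous and
$\mu\to1$ as $|\lambda|\to\infty$. It is holomorphic for $\re\lambda>0$ because the
zero is simple. The maximum principle now gives \eqref{mu} for all
$\re\lambda\ge0$.
\end{proof}

The single hump also controls the response of the ions inside the sheath. By
\eqref{Kh} and the resolvent identity, with $\T_0=\T_{u_0}$,
\begin{equation}\label{K2}
\K=\T_0\int k_u\T_u\,d\pi,\qquad
k_u=\frac{1/v_0-1/v}{u-u_0}=\frac{u+u_0}{vv_0(v+v_0)},\qquad\int k_u\,d\pi=h .
\end{equation}
Note that
\begin{equation}\label{kb}
0<k_u\le Cu\,v_0^{-3},\qquad k_u'\le0,\qquad cv_0\le v\le Cu\,v_0 .
\end{equation}

\begin{lemma}\label{response}
Let $\re\lambda\ge0$ and $\beta>0$. Then $1+\K$ is invertible on
$L^2_\beta(-\infty,b')$, uniformly in $\lambda$ and $b'$. For $q\in L^2_\beta$
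write $(1+\K)^{-1}q=q-m$ and $z_u=\T_u(q-m)$. Then
\begin{equation}\label{H1}
\HH:=\Big(|m|^2+\int k_u|z_u|^2d\pi\Big)^{1/2}\le\partial^{-1}\big(\sqrt h\,|q|\big).
\end{equation}
If $q\in H^1_\beta$, then also
\begin{equation}\label{H2}
|\lambda||m|\le C\,\partial^{-1}\Big(v_0^{-1/2}|q'|+\big(Fv_0^{-5/2}+v_0^{-2}\big)|q|\Big),
\end{equation}
where $C$ depends only on $u_*$ and on upper bounds for $u_0$ and $\int u^3d\pi$.
\end{lemma}

\begin{proof}
By \eqref{K2}, the equation $m=\K(q-m)$ means
\[
m'+\frac\lambda{v_0}m=\int k_uz_u\,d\pi,\qquad z_u'+\frac\lambda v\,z_u=q-m .
\]
In the derivative of $\HH^2$ the coupling terms cancel. Since $k_u'\le0$, we obtain
$(\HH^2)'\le2\sqrt h\,|q|\HH$, which gives \eqref{H1}. As $h\le B$, this is a
uniform a priori bound in $L^2_\beta$. If $q$ vanishes near $-\infty$, the system
is solved as a linear initial value problem. Such $q$ are dense, so $1+\K$ is
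invertible.

For \eqref{H2}, put $\zeta_u=z_u-vq/\lambda$. Then
\[
m'+\frac\lambda{v_0}m=\int k_u\zeta_u\,d\pi+\frac q\lambda\int k_uv\,d\pi,\qquad
\zeta_u'+\frac\lambda v\,\zeta_u=-m-\frac{(vq)'}\lambda .
\]
The same energy argument applies, and we conclude by \eqref{kb} and $v'=F/v$.
\end{proof}

\begin{lemma}\label{high}
Assume \eqref{beta}. There is $\Lambda>0$ such that
$\M(\lambda):H^1_{\beta,0}(-\infty,b')\to L^2_\beta$ is invertible, uniformly for
$b'\le b$, $\re\lambda\ge0$ and $|\lambda|\ge\Lambda$.
\end{lemma}

\begin{proof}
Let $\M_0p=p'-\partial^{-1}(ap)$. The equation $\M_0p=r$ is equivalent to
$-p''+ap=-r'$. For $p=e^{\beta x}\tilde p$,
\begin{equation}\label{LM}
\re\int\Big(p'\,(e^{-2\beta x}\bar p)'+ae^{-2\beta x}|p|^2\Big)dx
=\int\Big(|\tilde p'|^2+(a-\beta^2)|\tilde p|^2\Big)dx .
\end{equation}
Since $a\ge e^{-\phi_b}>\beta^2$, the Lax--Milgram lemma shows that $\M_0$ is
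uniformly invertible. By \eqref{H2} with $q=\partial^{-1}(ap)$,
\begin{equation}\label{hf}
\big\|(1+\K)^{-1}\M(\lambda)p-\M_0p\big\|_\beta\le C|\lambda|^{-1}\|p\|_\beta .
\end{equation}
The lemma follows by a Neumann series.
\end{proof}

\begin{lemma}\label{Jost}
For $\re\lambda\ge0$, system \eqref{sys} has a solution on $\mathbb R$, with first
component $p_*(x;\lambda)$, with the following properties.
\begin{itemize}
\item[(i)] As $x\to-\infty$, each component differs from that of the mode
$p=e^{\mu x}$ by $o(|e^{\mu x}|)$, uniformly in $u$ and locally uniformly in
$\lambda$. The function $p_*$ is continuous, and holomorphic in $\re\lambda>0$.
\item[(ii)] Let $0<\beta<\mu_0$. Then $p_*$ spans the kernel of $\M(\lambda)$ in
$H^1_\beta(-\infty,b')$, and $\M(\lambda):H^1_{\beta,0}(-\infty,b')\to L^2_\beta$
is invertible if and only if $p_*(b';\lambda)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
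Let $\lambda$ range over a compact set. The operator $\M_\infty$ of the limit
system has the symbol $-D(s,\lambda)/s=(s-\mu)\Gamma(s)$. By Lemma \ref{far}, and
since $\Gamma\to1$ at infinity, $\Gamma$ and $1/\Gamma$ are bounded and holomorphic
in $\re s\ge\beta$. By the Paley--Wiener theorem, $\Gamma(\partial_x)$ and its
inverse are causal. So $\Gamma(\partial_x)$ is an isomorphism of
$L^2_\kappa(-\infty,b_0)$ for every $\kappa\ge\beta$, uniformly in $b_0$. Solving
$p'-\mu p=r$ explicitly, we see that
\[
\M_\infty:H^1_{\beta,0}\to L^2_\beta\qquad\text{and}\qquad
\M_\infty:H^1_\kappa\to L^2_\kappa\quad(\kappa>\re\mu)
\]
are isomorphisms, uniformly in $b_0$. Because
\[
|a-1|+|h_u-u^{-2}|+|1/v-1/u|\le Ce^{\mu_0x}\qquad(x\le0),
\]
the same holds for $\M$ when $b_0$ is sufficiently negative. Moreover
$\M e^{\mu x}=O(e^{(\re\mu+\mu_0)x})$.

Choose $\kappa\in(\re\mu,\re\mu+\mu_0)$, locally independent of $\lambda$. Solve
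$\M\tilde p=-\M e^{\mu x}$ in $H^1_\kappa(-\infty,b_0)$, and put
$p_*=e^{\mu x}+\tilde p$. Continue this solution to the right by \eqref{sys}, which
is a linear differential equation with bounded coefficients in
$\mathbb C^2\times C_b([u_*,\infty))^2$. This proves (i).

For (ii), take $b_0\le b'$ so negative that also $p_*(b_0)\ne0$. An element of the
kernel that vanishes at $b_0$ vanishes on $(-\infty,b_0)$, hence everywhere. So
the kernel is spanned by $p_*$. To solve $\M p=r$, solve it in
$H^1_{\beta,0}(-\infty,b_0)$ and continue to the right. If $p_*(b')\ne0$,
subtracting a multiple of $p_*$ achieves $p(b')=0$.
\end{proof}

We now turn to the evolution problem on $(-\infty,b)\times(u_1/2,\infty)$. Let $X$
be the Hilbert space with norm $\|\cdot\|_X$. For $g\in X$ let $\mathcal Pg$ be the
solution of $-p''+ap=\int(u/v)g\,du$ with $p(b)=0$. By \eqref{LM},
$\|\mathcal Pg\|_{H^2_\beta}\le C\|g\|_X$. The linearized operator
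\[
Lg=-vg_x+\frac vu\,f_\infty'\,(\mathcal Pg)'
\]
is a bounded perturbation of a transport operator with outgoing characteristics.
It therefore generates a $C_0$ semigroup on $X$.

\begin{proposition}[Linear Decay]\label{linear}
Under the assumptions of Theorem \ref{thm1} and \eqref{beta}, there is $\gamma>0$
such that $\|e^{tL}\|\le Ce^{-2\gamma t}$ for $t\ge0$.
\end{proposition}

\begin{proof}
Let $G=\{\re\lambda\ge0,\ |\lambda|\le\Lambda\}$. By the hypothesis and Lemmas
\ref{high} and \ref{Jost}, the function $e^{-\mu x}p_*(x;\lambda)$ has no zero on
$\partial G$ for any $x\le b$. It tends to $1$ uniformly on $G$ as $x\to-\infty$.
Its winding number along $\partial G$ is therefore zero, and $p_*(b;\lambda)\ne0$
in $G$. Since $\M(\lambda)$ is norm continuous, Lemmas \ref{high} and \ref{Jost}
show that $\M(\lambda)^{-1}$ is bounded uniformly on $\re\lambda\ge0$.

By \eqref{nm}, the equation $(\lambda-L)g=r$ is equivalent to
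\[
g=\T_u\Big(\frac rv\Big)+\frac{f_\infty'}u\,\T_up',\qquad
\M(\lambda)p=-\partial^{-1}\int\frac uv\,\T_u\Big(\frac rv\Big)du,\qquad p(b)=0 .
\]
Hence the resolvent of $L$ exists and is uniformly bounded on $\re\lambda\ge0$. On
a Hilbert space this implies exponential decay of the semigroup, by the
Gearhart--Pr\"uss theorem \cite{Pruss}.
\end{proof}

We decrease $\gamma$ so that $\gamma<\beta u_1/4$. If $\|g\|_X$ is small, the
contraction principle solves the Poisson equation in \eqref{pert}, and
\begin{equation}\label{Poisson}
\begin{gathered}
\|p\|_{H^2_\beta}\le C\|g\|_X,\qquad\|p-\mathcal Pg\|_{H^2_\beta}\le C\|g\|_X^2,\\
e^{-\beta x}|p_x|\le C\|g\|_X,\qquad e^{-\beta x}|p_{xx}|\le C(\|g\|_X+|g|_\beta).
\end{gathered}
\end{equation}
This solution is unique because $e^p$ is increasing. Backward characteristics of
\eqref{pert} never meet the wall. The usual iteration along characteristics, based
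on \eqref{Poisson}, therefore gives local existence: for small data vanishing for
$u\le3u_1/4$, there is a unique classical solution on $[0,1]$. It vanishes near
$u=u_1/2$ and satisfies $\tn{g(t)}\le C\tn{g_0}$. By continuation, Theorem
\ref{thm1} follows from the next proposition.

\begin{proposition}[A Priori Estimates]
There are $\eta,C>0$, independent of $T$, with the following property. If a
solution on $[0,T]$ satisfies $\tn{g(t)}\le\eta$, and $g_0$ vanishes for
$u\le u_1$, then \eqref{decay} holds on $[0,T]$ and $g(t)$ vanishes for
$u\le3u_1/4$.
\end{proposition}

\begin{proof}
We have $g_t=Lg+Q$, where
\[
Q=\frac vu\big(p_xg_u+f_\infty'\,(p-\mathcal Pg)_x\big),\qquad\|Q\|_X\le C\eta\|g\|_X .
\]
Duhamel's formula and Proposition \ref{linear} give
$\|g(t)\|_X\le Ce^{-\gamma t}\|g_0\|_X$ for small $\eta$.

Let $\mathcal D=\partial_t+v\partial_x-\frac vup_x\partial_u$ and
$w=u^2e^{-\beta x}$. For small $\eta$,
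\[
\mathcal Dw=-\Big(\beta+\frac{2p_x}{u^2}\Big)vw\le-\frac{\beta u_1}4\,w .
\]
From \eqref{pert} and its derivatives,
\[
|\mathcal Dg|\le\frac{C|p_x|}{u^2},\qquad
\Big|\mathcal Dg_x+\frac Fv\,g_x\Big|\le\frac{C(|p_x|+|p_{xx}|)}{u^2},\qquad
|\mathcal Dg_u|\le|g_x|+\frac{C|p_x|}{u^2}.
\]
We multiply by $w$ and integrate along characteristics, using \eqref{Poisson} and
$F>0$. This bounds $|g|_\beta$, then $|g_x|_\beta$, and then $|g_u|_\beta$ by
$Ce^{-\gamma t}\tn{g_0}$. Finally, along a characteristic $u$ changes by at most
$C\int_0^T\|p_x\|_{L^\infty}dt\le C\eta\le u_1/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Condition \eqref{range} implies \eqref{Bohm}. Let $\chi_0(u)$ be the maximum in
\eqref{range}. The ratio $h_u/a=ue^\Phi(u^2+2\Phi)^{-3/2}$ is log-convex in $\Phi$,
so its maximum over $0\le\Phi\le\phi_b$ equals $\chi_0(u)$. Choose $\vartheta$ with
$\int\chi_0\,d\sigma<\vartheta<1$ and take the weight $\chi=\chi_0/\vartheta$. Then
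\eqref{adm} holds for all $x\le b$ and for the limit system.

Let $\lambda\in i\mathbb R$ and consider the solution of Lemma \ref{Jost}. By Lemma
\ref{far}, the quantities $A$, $Z$, $I$ are positive near $-\infty$. By Lemma
\ref{cone}(ii) they increase as long as they are positive. Hence $|p_*|^2\ge A>0$
on $(-\infty,b]$, and Theorem \ref{thm1} applies by Lemma \ref{Jost}(ii). The last
assertion follows from $\chi_0\le e^{\phi_b}u^{-2}$. \qed

\subsection{Proof of Theorem \ref{thm3}}

By Theorem \ref{thm1} and Lemma \ref{Jost}, it suffices to show that for small
$\epsilon$
\begin{equation}\label{goal}
p_*(x;i\omega)\ne0\qquad\text{for all }x\in\mathbb R,\ \omega\in\mathbb R .
\end{equation}
In this subsection $\lambda=i\omega$. We compare \eqref{sys} with the
\emph{reduced system}
\begin{equation}\label{red}
p'=q-m,\qquad q'=ap,\qquad\nabla z=p',\qquad\nabla m=hz,\qquad\text{where}\quad
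\nabla=\partial_x+\frac\lambda{v_0}.
\end{equation}
It has a single beam but keeps the true coefficients $a$ and $h$. Thus it is
\eqref{sys} with $\sigma$ replaced by $\delta_{u_0}$ and $h_u$ by $h$. The
corresponding operator $\M^\flat$ is \eqref{M} with $\K^\flat=\T_0h\T_0$. The limit
system of \eqref{red} is that of a cold beam of speed $B^{-1/2}$, with $\lambda$
rescaled by a positive factor. Hence Lemma \ref{cone}(i), the bound \eqref{mu} and
Lemma \ref{Jost} hold for \eqref{red}, with the same proofs.

The next lemma is the central estimate. It involves no smallness assumption.

\begin{lemma}\label{key}
For the solution of \eqref{red} given by Lemma \ref{Jost}, put
$\Sigma=\re(p\bar q+z\bar m)$. Then $\Sigma/F$ is positive and increasing on
$\mathbb R$, and $2\re(p\bar q)\ge\Sigma$. In particular $p$ has no zero, and $|q|$
is increasing.
\end{lemma}

\begin{proof}
Take $\chi=1$ in \eqref{AZI}, so that
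\[
A=|p|^2-|z|^2,\qquad Z=|q|^2-|m|^2,\qquad I=p\bar q-z\bar m .
\]
From \eqref{red},
\begin{align*}
I'&=|p'|^2+(a-h)|p|^2+hA,\\
Z'&=(a-h)\Sigma+(a+h)I,\\
\Sigma'&=Z+a|p|^2+h|z|^2 .
\end{align*}
The coefficient $a-h$ changes sign. We remove it with space weights built from the
solution $F$ of $F''=(a-h)F$. Set
\[
J=I-\frac{F'}F|p|^2,\qquad Y=FZ-F'\Sigma .
\]
A direct computation gives
\begin{equation}\label{weighted}
\begin{aligned}
J'&=\Big|p'-\frac{F'}Fp\Big|^2+hA,\\
Y'&=(a+h)FJ+F'hA,\\
\Big(\frac\Sigma F\Big)'&=\frac Y{F^2}+\frac{a|p|^2+h|z|^2}F .
\end{aligned}
\end{equation}
All coefficients here are positive by \eqref{F}. Since $\re\mu\ge\mu_0$, the
quantities $J$, $Y$ and $\Sigma/F$ vanish at $-\infty$. Suppose that $A\ge0$ on
$(-\infty,x_1]$. Then on this half line \eqref{weighted} gives $J\ge0$, $Y\ge0$ and
$(\Sigma/F)'>0$. Consequently
\begin{equation}\label{pos}
\Sigma>0,\qquad I=J+\frac{F'}F|p|^2>0,\qquad Z=\frac{Y+F'\Sigma}F>0 .
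\end{equation}
Here $p\ne0$ because $\Sigma>0$ and $|z|\le|p|$. As $2\re(p\bar q)=\Sigma+I$, it
remains to prove that $A\ge0$ on $\mathbb R$.

If $\omega=0$, then $z=p$ and $A=0$. Let $\omega\ne0$. For the mode of the limit
system, \eqref{mode} reads
\[
1-\mu^2=m/q=B(z/p)^2 .
\]
So \eqref{mu} gives $A\ge0$ and $Z>0$ for the mode, and then \eqref{Ip} gives
$I>0$. Also $z\ne p$, because $\omega\ne0$. Hence \eqref{cartan} yields
$2\re\mu\,A=A'>0$ for the mode. By Lemma \ref{Jost}(i), our solution has $A>0$ near
$-\infty$. As long as $A\ge0$, \eqref{pos} and \eqref{cartan} give $A'\ge0$.
Therefore $A>0$ on $\mathbb R$.
\end{proof}

We next measure the distance between \eqref{sys} and \eqref{red}. Let $\bar u$ and
$\theta$ be the mean and the variance of $\sigma$. By \eqref{Kh},
\[
\int(u-u_0)\,d\pi=2(\bar u-u_0),\qquad\int|u-u_0|^jd\pi=(j+1)\int|u-u_0|^jd\sigma .
\]
With $j=2$, the Cauchy--Schwarz inequality gives $(\bar u-u_0)^2\le3\theta$. Using
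also $j=5$, we see that as $\epsilon\to0$ in \eqref{cold},
\[
u_0\to M,\qquad B\to M^{-2},\qquad\delta:=\Big(\int(u-u_0)^2u^3d\pi\Big)^{1/2}\to0 .
\]
Moreover $\Phi$, $a$, $h$ and $v_0$ converge to those of the cold beam $\delta_M$,
uniformly on $(-\infty,0]$. This follows from continuous dependence and the
monotonicity of $\Phi$. Fix $\beta>0$ with $\beta^2<\min\{e^{-1},1-M^{-2}\}$. From
now on $\epsilon$ is small, and all constants depend only on $M$ and $u_*$.

Let $z_0=z_{u_0}$. The resolvent identity gives
$z_u-z_0=\lambda(u-u_0)\T_0(k_uz_u)$. Hence, by \eqref{K2},
\begin{equation}\label{rho}
\nabla z_0=p',\qquad\nabla m=hz_0+\lambda\rho,\qquad
\rho=\int(u-u_0)\,k_u\,\T_0(k_uz_u)\,d\pi .
\end{equation}
By \eqref{kb} and the Cauchy--Schwarz inequality,
\begin{equation}\label{rhob}
|\rho|\le C\delta\,v_0^{-3}\,\partial^{-1}
\bigg(v_0^{-3/2}\Big(\int k_u|z_u|^2d\pi\Big)^{1/2}\bigg).
\end{equation}
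These relations hold for every $p\in H^1_\beta$. In particular
\begin{equation}\label{MM}
\|(\M-\M^\flat)p\|_\beta=\|\lambda\T_0\rho\|_\beta\le C\delta|\omega|\,\|p'\|_\beta .
\end{equation}
We now prove \eqref{goal} in four steps. For $x\ge0$ we write $r=1+x$ and
$\ell=1+\log r$.

\medskip
\noindent\emph{Step 1. Rough bounds for $x\ge0$.} Consider a solution of
\eqref{sys} or \eqref{red} with $\|p\|_{H^1_\beta(-\infty,0)}\le C$. For
\eqref{red} we put $\HH^2=|m|^2+h|z|^2$; then \eqref{H1} still holds, since
$h'\le0$. Let $S(x)=1+\sup_{[0,x]}|q|$. By \eqref{H1} and \eqref{CL}, we have
$\HH\le C\ell S$ and hence $|p|\le Cr\ell S$. Since $q'=ap$ and $ar\ell$ is
integrable, Gronwall's inequality gives, for all $\omega$,
\begin{equation}\label{rough}
|q|\le C,\qquad|q'|\le Ce^{-cx},\qquad\HH\le C\ell,\qquad|p|\le Cr\ell .
\end{equation}
For \eqref{sys}, it follows from \eqref{rhob} that
\begin{equation}\label{rho2}
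|\rho|\le C\delta\,r^{-2}\ell^2 .
\end{equation}

\medskip
\noindent\emph{Step 2. High frequencies.} Lemma \ref{high} with $b=0$ gives
\eqref{goal} for $x\le0$ and large $|\omega|$. Normalize $p=p_*/p_*(0)$. Let
$p_0\in H^1_\beta(-\infty,0)$ solve $p_0''=ap_0$ with $p_0(0)=1$. By \eqref{hf},
$\|p-p_0\|_{H^1_\beta(-\infty,0)}\le C/|\omega|$. Therefore
\[
q(0)=p_0'(0)+O(|\omega|^{-1}),\qquad
p_0'(0)=\int_{-\infty}^0\big((p_0')^2+ap_0^2\big)dx\ge e^{-1/2}.
\]
By \eqref{CL}, $Fv_0^{-5/2}+v_0^{-2}\le Cr^{-4/3}$, which is integrable. So
\eqref{H2} and \eqref{rough} give $|m|\le C/|\omega|$ on $[0,\infty)$. As long as
$\re p>0$, the function $\re q$ increases, and thus
\[
\re p'\ge e^{-1/2}-C/|\omega| .
\]
Hence there is $\Lambda$, independent of $\epsilon$, such that $\re p\ge1$ on
$[0,\infty)$ for $|\omega|\ge\Lambda$. This proves \eqref{goal} for these $\omega$.
From now on $|\omega|\le\Lambda$.

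\medskip
\noindent\emph{Step 3. Bounded frequencies, $x\le0$.} For the cold beam
$\delta_M$, the systems \eqref{sys} and \eqref{red} coincide. By Lemmas \ref{key}
and \ref{Jost}, its operator is invertible on $H^1_{\beta,0}(-\infty,b')$ for all
$b'\le0$. After a translation this operator is norm continuous in
$(b',\omega)\in[-\infty,0]\times[-\Lambda,\Lambda]$, with the invertible value
$\M_\infty$ at $b'=-\infty$. So the inverses are uniformly bounded.

As $\epsilon\to0$, the operator $\M^\flat$ converges to this operator in norm,
uniformly in $b'$ and $\omega$. By \eqref{MM}, so does $\M$. Thus both are
uniformly invertible for small $\epsilon$, and \eqref{goal} holds for $x\le0$.

Let $y=(p,q,z_0,m)$ and $y^\flat=(p^\flat,q^\flat,z^\flat,m^\flat)$ come from the
solutions of \eqref{sys} and \eqref{red} in Lemma \ref{Jost}, normalized by
$p(0)=p^\flat(0)=1$. On $(-\infty,0)$, the uniform invertibility and \eqref{MM}
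give
\begin{equation}\label{left}
\|p\|_{H^1_\beta}+\|p^\flat\|_{H^1_\beta}\le C,\qquad
\|p-p^\flat\|_{H^1_\beta}+|y(0)-y^\flat(0)|\le C\delta|\omega| .
\end{equation}
Also $y^\flat(0)$ converges to its value for the cold beam, uniformly in $\omega$.
Hence $\Sigma(0)\ge c$ for $y^\flat$. Lemma \ref{key} now gives
$2|p^\flat||q^\flat|\ge cF$ for $x\ge0$. With \eqref{rough} and the monotonicity of
$|q^\flat|$, we conclude that
\begin{equation}\label{lower}
|p^\flat|\ge c\,r^{1/3},\qquad|q^\flat|\ge c\qquad\text{for }x\ge0 .
\end{equation}

\medskip
\noindent\emph{Step 4. Bounded frequencies, $x\ge0$.} If $\omega=0$, then
$y=y^\flat$ and \eqref{goal} follows from \eqref{lower}. Let $\omega\ne0$ and put
$d=\delta|\omega|$. For $\alpha\in\mathbb C$, the difference
$(\tilde p,\tilde q,\tilde z,\tilde m)=y-\alpha y^\flat$ satisfies
\begin{equation}\label{diff}
\tilde p'=\tilde q-\tilde m,\qquad\tilde q'=a\tilde p,\qquad
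\nabla\tilde z=\tilde q-\tilde m,\qquad\nabla\tilde m=h\tilde z+\lambda\rho .
\end{equation}
Thus $\tilde\HH=(|\tilde m|^2+h|\tilde z|^2)^{1/2}$ obeys
$\tilde\HH'\le\sqrt h\,|\tilde q|+|\lambda\rho|$. First take $\alpha=1$. The
argument of Step 1, with \eqref{rho2} and \eqref{left}, yields
\begin{equation}\label{d1}
|\tilde q|\le Cd,\qquad|\tilde m|\le Cd\,\ell,\qquad|\tilde p|+|\tilde z|\le Cd\,r\ell .
\end{equation}
Now take instead $\alpha=q(\infty)/q^\flat(\infty)$. These limits exist by
\eqref{rough}, and $|\alpha-1|\le Cd$ by \eqref{lower} and \eqref{d1}. So
\eqref{d1} remains true. In addition $\tilde q(\infty)=0$, and therefore
$|\tilde q|\le Cd\,e^{-cx}$.

We use the weight $F$ once more. For $W=F\tilde m+F'\tilde z$, equations \eqref{F}
and \eqref{diff} give
\[
\nabla W=\lambda F\rho+aF\tilde z+F'\tilde q,\qquad
\nabla\Big(\frac{\tilde z}F\Big)=\frac{\tilde q}F-\frac W{F^2}.
\]
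The right side of the first equation is $O(d\,r^{-5/3}\ell^2)$, so $|W|\le Cd$. The
second equation, the definition of $W$ and \eqref{CL} then give
\[
|\tilde z|\le Cd\,r^{2/3},\qquad|\tilde m|\le Cd\,r^{-1/3}.
\]
The last equation of \eqref{diff} reads
$\lambda\tilde m=v_0(h\tilde z+\lambda\rho-\tilde m')$. Since
$v_0'=F/v_0\le Cr^{-1/3}$, an integration by parts gives
\[
|\omega|\,\Big|\int_0^x\tilde m\,\Big|
\le\Big|\big[v_0\tilde m\big]_0^x\Big|
+\int_0^x\big(v_0'|\tilde m|+v_0h|\tilde z|+v_0|\lambda\rho|\big)\le Cd\,r^{1/3}.
\]
We divide by $|\omega|$ and use $\tilde p'=\tilde q-\tilde m$ and
$|\omega|\le\Lambda$. This yields $|\tilde p|\le C\delta\,r^{1/3}$. Together with
\eqref{lower}, we obtain
\[
|p|\ge|\alpha||p^\flat|-|\tilde p|\ge(c-C\delta)\,r^{1/3}>0\qquad\text{for all }x\ge0,
\]
provided $\epsilon$ is small. This proves \eqref{goal}, and with it Theorem
\ref{thm3}. \qed

\begin{thebibliography}{99}\small

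\bibitem{Badsi} M. Badsi, Linear and nonlinear stability for the kinetic plasma
sheath on a bounded interval. {\it SIAM J. Math. Anal.} (2025).

\bibitem{Bohm} D. Bohm, Minimum ionic kinetic energy for a stable sheath. In
{\it The Characteristics of Electrical Discharges in Magnetic Fields},
McGraw-Hill, 1949, 77--86.

\bibitem{BT} R. L. F. Boyd and J. B. Thompson, The operation of Langmuir probes in
electro-negative plasmas. {\it Proc. Roy. Soc. London A} {\bf 252} (1959),
102--119.

\bibitem{DYZ} R. Duan, H. Yin and C. Zhu, A half-space problem on the full
Euler--Poisson system. arXiv:2011.02111.

\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its
Applications, Vol. II}, 2nd ed., Wiley, 1971.

\bibitem{Gardner} C. S. Gardner, Bound on the energy available from a plasma.
{\it Phys. Fluids} {\bf 6} (1963), 839--840.

\bibitem{Goldman} W. M. Goldman, {\it Complex Hyperbolic Geometry}, Oxford
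University Press, 1999.

\bibitem{NOS} S. Nishibata, M. Ohnawa and M. Suzuki, Asymptotic stability of
boundary layers to the Euler--Poisson equations arising in plasma physics.
{\it SIAM J. Math. Anal.} {\bf 44} (2012), 761--790.

\bibitem{PW} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary
waves. {\it Commun. Math. Phys.} {\bf 164} (1994), 305--349.

\bibitem{Pruss} J. Pr\"uss, On the spectrum of $C_0$-semigroups. {\it Trans. Amer.
Math. Soc.} {\bf 284} (1984), 847--857.

\bibitem{Riemann} K.-U. Riemann, The Bohm criterion and sheath formation.
{\it J. Phys. D} {\bf 24} (1991), 493--518.

\bibitem{Suzuki} M. Suzuki, Asymptotic stability of stationary solutions to the
Euler--Poisson equations arising in plasma physics. {\it Kinet. Relat. Models}
{\bf 4} (2011), 569--588.

\bibitem{ST1} M. Suzuki and M. Takayama, Stability and existence of stationary
solutions to the Euler--Poisson equations in a domain with a curved boundary.
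arXiv:1910.03215.

\bibitem{ST2} M. Suzuki and M. Takayama, The kinetic and hydrodynamic Bohm
criterions for plasma sheath formation. arXiv:2106.15990.

\bibitem{STZ} M. Suzuki, M. Takayama and K. Z. Zhang, Nonlinear stability and
instability of plasma boundary layers. arXiv:2208.07326.

\bibitem{YZZ} T. Yang, H.-J. Zhao and Q.-S. Zhao, Asymptotics of radially symmetric
solutions for the exterior problem of multidimensional Burgers equation.
arXiv:1908.03354.

\end{thebibliography}
\end{document}
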